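# The critical efficiency of Bell tests with few threshold detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local models that identify photons by a voltage threshold exploit only the detection loophole. We determine how far this can take them. With $m$ settings and $r\le\ln m$ single-mode detectors per station, the largest efficiency at which they reproduce every quantum experiment is of order $(\ln m)^2/(rm)$. For arbitrary measurements we obtain the same order up to a factor $\sqrt{\ln m}$.

---

In Ref. [1], Araújo, Grangier and Larsson show that the voltage-threshold model of Ref. [2] is an instance of the detection loophole. It therefore obeys the Eberhard inequality [3] once the single counts are kept. Their argument concerns one model and one inequality with two settings. Here we ask at which efficiency some inequality with $m$ settings can separate quantum theory from all threshold models.

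We let each station have $r$ detectors, so that the outcome is a label in $\{1,\dots,r\}$, or $\varnothing$ when nothing is detected. The experiments of Refs. [4,5] have $m=2$ and $r=1$. A quantum test consists of a state $\rho$ of any finite dimension and effects $E_{a|x},F_{b|y}\ge0$, with $\sum_aE_{a|x}\le\mathbb 1$ and $\sum_bF_{b|y}\le\mathbb 1$. At efficiency $\eta$ its coincidences and singles are

$$
\begin{aligned}
P(a,b|x,y)&=\eta^2\operatorname{tr}[\rho\,E_{a|x}\otimes F_{b|y}],\\
P_A(a|x)&=\eta\operatorname{tr}[\rho\,E_{a|x}\otimes\mathbb 1],\qquad
P_B(b|y)=\eta\operatorname{tr}[\rho\,\mathbb 1\otimes F_{b|y}].
\end{aligned}\tag{1}
$$

These also fix all probabilities involving $\varnothing$. We call the test *single-mode* if every effect has rank at most one, as for a detector behind a polariser or a mode filter.

A model that compares locally generated voltages with a fixed threshold is a local hidden-variable model. Conversely, any local model can be made deterministic and implemented by letting only the designated detector's voltage cross the threshold. The two classes are thus the same. Let $\eta_1(m,r)$ be the infimum of the efficiencies at which some single-mode test has no local model, and let $\eta_{\rm all}(m,r)\le\eta_1(m,r)$ be the same quantity for arbitrary effects.

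Massar and Pironio [6] gave a local model at efficiency $2/(m+1)$, and Cope [7] one at $4/(m+4)$ for two outcomes. In the other direction, Massar [8] and Miklin et al. [9] obtained violations at efficiencies that fall as a power of $m$, using a growing number of outcomes. For a single detector, arbitrarily low efficiencies are reached by the families of inequalities of Xu et al. [10] and Barizien et al. [11]. These families contain only coincidences, so they cannot work below $\eta=m^{-1/2}$, where guessing Alice's setting reproduces all coincidences [6]. We improve both sides until they meet.

**Theorem.** *There are absolute constants $c,C>0$ such that, for all sufficiently large $m$ and $1\le r\le\ln m$,*

$$
c\,\frac{(\ln m)^2}{rm}\le\eta_1(m,r)\le C\,\frac{(\ln m)^2}{rm},
\qquad
\eta_{\rm all}(m,r)\ge c\,\frac{(\ln m)^{3/2}}{rm}.\tag{2}
$$

*The lower bounds hold for every $r$. The upper bound is attained with a maximally entangled state of local dimension $O(\ln m)$. It also holds for this state mixed with white noise at any fixed visibility $\nu>0$, with constants depending on $\nu$.*

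We begin with the inequality that gives the upper bound. It rests on the anti-concentration of inner products between large sets of vectors, an idea due to Chakrabarti and Regev [12]. Related bounds were turned into Bell inequalities in Ref. [13]. We need control of all sets of size about $\ln m$. The nearly orthogonal vectors of Alon and Szegedy [14] and Balla [15] give control of this kind, but with sets or dimensions larger than any power of $\ln m$.

Fix $\nu\in(0,1]$, put $N=rm$, and define

$$
\alpha=\frac2{\sqrt\nu},\quad \beta=e^{-\alpha^2/2},\quad \theta=\frac1{2\alpha^2},\quad
k=\Big\lceil\frac{96\ln N}{\beta^2}\Big\rceil,\quad d=\Big\lceil\frac{2k}{\theta^2}\Big\rceil .
$$

Label Alice's $N$ pairs $(x,a)$ by $i$, and Bob's pairs $(y,b)$ by $j$. Draw independent standard Gaussian vectors $\xi_i,\zeta_j\in\mathbb R^d$ and set

$$
t_{ij}=\xi_i\cdot\zeta_j/\sqrt d,\qquad w_{ij}=-\cos(\alpha t_{ij})-2\beta .\tag{3}
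$$

**Lemma 1.** *With probability at least $1-2N^{-k}$, every $k\times k$ submatrix of $w$ has a nonpositive sum.*

*Proof.* Fix a submatrix and number its rows $1,\dots,k$. Let $s_i\sqrt d$ be the distance of $\xi_i$ from the span of $\xi_1,\dots,\xi_{i-1}$. The variables $ds_i^2$ are independent and $\chi^2$-distributed, with $D=d-i+1\ge(1-\theta/2)d$ degrees of freedom.

Call row $i$ bad if $s_i^2<1-\theta$. We use the bound $\Pr[\chi_D^2\le D-2\sqrt{Dz}]\le e^{-z}$ of Ref. [16] with $z=\theta^2d/16$. It shows that a row is bad with probability at most $e^{-k/8}$. More than $\beta k/8$ rows are therefore bad with probability at most $2^ke^{-\beta k^2/64}\le N^{-3k}$.

Now fix the $\xi_i$, with at most $\beta k/8$ bad rows. Reveal the $t_{ij}$ column by column, and within each column in order of $i$. Given the earlier entries, $t_{ij}$ is Gaussian with variance $s_i^2$. Whatever its mean, the conditional expectation of $\cos(\alpha t_{ij})$ has modulus at most $e^{-\alpha^2s_i^2/2}$. In a row that is not bad, this is at most $\beta e^{1/4}\le3\beta/2$.

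The conditional mean of $w_{ij}$ is thus at most $-\beta/2$ in such rows, and at most $1$ in bad rows. The $k^2$ conditional means sum to at most

$$
k^2\Big[-\frac\beta2\Big(1-\frac\beta8\Big)+\frac\beta8\Big]\le-\frac{\beta k^2}{4}.
$$

Each $w_{ij}$ lies in an interval of length $2$. By the Azuma–Hoeffding inequality, their sum is positive with probability at most $e^{-\beta^2k^2/32}\le N^{-3k}$. A union bound over at most $N^{2k}$ submatrices finishes the proof. ∎

When the conclusion of Lemma 1 holds, all local models satisfy $J\ge0$, where

$$
J=k\sum_iP_A(i)+k\sum_jP_B(j)-\sum_{i,j}w_{ij}P(i,j).\tag{4}
$$

To see this, take a deterministic model and let $S$ and $T$ be the sets of labels $i$ and $j$ that click. If both have at least $k$ elements, then $\sum_{S\times T}w_{ij}\le0$, by averaging over $k\times k$ submatrices. Otherwise $w_{ij}\le1$ gives $\sum_{S\times T}w_{ij}\le|S||T|\le k(|S|+|T|)$. Like Eberhard's inequality, Eq. (4) counts every detection, whether or not its partner was found.

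To violate it, we take $|\Phi\rangle=d^{-1/2}\sum_l|ll\rangle$ and

$$
\rho=\nu|\Phi\rangle\langle\Phi|+(1-\nu)\frac{\mathbb 1}{d^2},\qquad
E_i=\frac{\xi_i\xi_i^{T}}{9d},\qquad F_j=\frac{\zeta_j\zeta_j^{T}}{9d}.
$$

A standard Gaussian $d\times r$ matrix has norm above $\sqrt d+\sqrt r+s$ with probability at most $e^{-s^2/2}$ [17]. Since $r\le d$, the choice $s=\sqrt d$ shows that all $2m$ measurements are valid with probability at least $1-2me^{-d/2}$, which tends to one. Each single probability is then at most $\eta/d$, and

$$
w_{ij}P(i,j)=\frac{\eta^2h_{ij}}{81d^2},\qquad
h_{ij}=w_{ij}\Big[\nu t_{ij}^2+(1-\nu)\frac{|\xi_i|^2|\zeta_j|^2}{d^2}\Big].
$$

As $m\to\infty$, the triple $(t_{ij},|\xi_i|^2/d,|\zeta_j|^2/d)$ has bounded moments of every order and converges in distribution to $(Z,1,1)$, with $Z$ standard normal. Using $\mathbb E\cos\alpha Z=\beta$ and $\mathbb E[Z^2\cos\alpha Z]=(1-\alpha^2)\beta$, we find

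$$
\mathbb E\,h_{ij}\to\nu(\alpha^2-1)\beta-(1-\nu)\beta-2\beta=(\nu\alpha^2-3)\beta=\beta .
$$

Terms that share neither index are independent, so the average of the $h_{ij}$ has variance $O(1/N)$. Hence $\sum h_{ij}\ge\beta N^2/2$ with probability tending to one.

For large $m$, some choice of vectors has all three properties: inequality (4) is valid, the measurements are valid, and this sum is large. For that choice

$$
J\le\frac{2kN\eta}{d}-\frac{\beta N^2\eta^2}{162d^2},
$$

which is negative for $\eta>324\,kd/(\beta N)$. Both $k$ and $d$ are $O(\ln m)$, so the upper bound is proved.

We now construct the local model. A *cover* of a nonnegative matrix $R$ is a family of weights $\mu(S,T)\ge0$ on pairs of nonempty sets of rows and columns, such that

$$
R_{xy}=\sum_{S\ni x,\;T\ni y}\mu(S,T).
$$

The *load* of a row or column is the total weight of the pairs containing it. The total weight of a cover is at most the sum of its row loads, and at most the sum of its column loads. Covers can be added, and two further operations will be useful.

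(i) Suppose $R_{xy}=\int f_xf'_y\,d\mu$ for a finite measure, with $0\le f_x,f'_y\le1$. Including rows and columns independently with these probabilities gives a cover with loads at most $\int f_x\,d\mu$ and $\int f'_y\,d\mu$.

(ii) Suppose $R$ has a cover with row loads at most $A$ and column loads at most $B$, and let $h_x,h'_y\ge0$. Then $\min(h_x,h'_y)R_{xy}$ has a cover with loads at most $Ah_x$ and $Bh'_y$. To obtain it, delete the rows with $h_x\le h$ and the columns with $h'_y\le h$, and integrate over $h>0$.

From here on, matrices have at most $m$ rows and columns, and all implied constants are absolute. We set $n=\lfloor(\ln m)/20\rfloor$, so that $e^{10n}\le\sqrt m$, and assume $n\ge4$. The first covering lemma is a randomised form of Lupanov's decomposition [18].

**Lemma 2.** *If $0\le R_{xy}\le\delta$, then $R$ has a cover with row loads at most $\delta2^n$ and column loads at most $2\delta m/n$.*

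*Proof.* Split the rows into at most $2m/n$ blocks of size at most $n$. In each block, let each column $y$ choose a random subset $S_y$ that contains $x$ with probability $R_{xy}/\delta$. For each subset $S$ of the block, give weight $\delta$ to the pair $(S,\{y:S_y=S\})$. Averaging over the choices gives the cover. ∎

The next lemma gains the remaining power of $n$ from the vector structure of quantum correlations. It starts from a randomised estimate of an inner product, in the spirit of Ref. [19], and replaces communication by rejection, as in Refs. [8,20]. The difficulty is that the model must be exact, even for entries that vanish. We write $t_+=\max(t,0)$.

**Lemma 3.** *Let $\kappa\in\{1,2\}$, let $u_x,v_y$ be real vectors of norm at most one, and let each $I_y$ be an interval of rows. Then*

$$
R_{xy}=(u_x\cdot v_y)_+^\kappa\,\mathbf 1[x\in I_y]
$$

*has a cover with row loads at most $\sqrt m$ and column loads $O(m/n^{1+\kappa/2})$.*

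*Proof.* By adding two coordinates, we may assume that all vectors have norm one. Put $\tau_{xy}=\sqrt n\,u_x\cdot v_y$. Let $\gamma$ be the standard Gaussian measure, and $\gamma_y$ its translate with mean $\sqrt n\,v_y$. On the set $G_y=\{g:v_y\cdot g\le2\sqrt n\}$ we have

$$
\frac{d\gamma_y}{d\gamma}(g)=e^{\sqrt n\,v_y\cdot g-n/2}\le e^{3n/2}.
$$

The complement of $G_y$ has $\gamma_y$-measure at most $e^{-n/2}$.

Call $(x,y)$ *large* if $x\in I_y$ and $\tau_{xy}\ge2$. For large pairs define

$$
L_{xy}=n^{-\kappa/2}\int_{G_y}d\gamma_y(g)\int_2^{2\sqrt n}\kappa z^{\kappa-1}\,\mathbf 1[u_x\cdot g>z]\,dz,\tag{5}
$$

and put $L_{xy}=0$ for all other pairs. We first show that

$$
0\le R_{xy}-L_{xy}\le9n^{-\kappa/2}.\tag{6}
$$

This is immediate for pairs that are not large. For a large pair, $Z=u_x\cdot g$ is normal under $\gamma_y$, with mean $\tau=\tau_{xy}\in[2,\sqrt n]$ and variance one. Without the cutoffs $g\in G_y$ and $z\le2\sqrt n$, the double integral in Eq. (5) would equal

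$$
\mathbb E\,Z_+^\kappa-\mathbb E\min(Z_+^\kappa,2^\kappa).
$$

By Jensen's inequality, the first term lies between $\tau^\kappa$ and $(\tau^2+1)^{\kappa/2}\le\tau^\kappa+1$. The second lies between $1$ and $4$, because $\Pr[Z\ge2]\ge1/2$. The difference is therefore in $[\tau^\kappa-4,\tau^\kappa]$.

The cutoffs can only lower this value. They act on an event of probability at most $2e^{-n/2}$, on which they remove at most $Z^2$. Since $\mathbb EZ^4\le(n+3)^2$, the Cauchy–Schwarz inequality bounds the loss by $\sqrt2\,(n+3)e^{-n/4}\le5$. This proves Eq. (6).

We next cover $L$. For $z\in[2,2\sqrt n]$, put $\ell=\lfloor z\rfloor\le n$, $K=n2^\ell$ and $s=\lceil n/\ell\rceil$. A *piece* at level $z$ is a nonempty set obtained from an interval of at most $K$ rows by deleting at most $s$ of them. The number of pieces containing a given row is at most

$$
K^2(eK/s)^s\le e^{4n}(e\ell2^\ell)^s\le e^{4n}e^{2\ell s}\le e^{8n}.
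$$

Given $g$ and $z$, the rows that column $y$ must exclude form the set

$$
X_y=\{x\in I_y:\tau_{xy}<2,\ u_x\cdot g>z\}.
$$

Under $\gamma_y$, its expected size is at most $me^{-(z-2)^2/2}$. Scan $I_y$ in order, closing an interval whenever it reaches length $K$ or contains $s$ elements of $X_y$. This partitions $I_y\setminus X_y$ into a family $\mathcal W_y(g,z)$ of at most $1+m/K+|X_y|/s$ pieces.

We apply (i) to triples $(g,z,W)$. The measure is $e^{3n/2}n^{-\kappa/2}\kappa z^{\kappa-1}\,dz\,d\gamma(g)$ times the counting measure on pieces $W$ at level $z$, and the responses are

$$
\begin{aligned}
f_x&=\mathbf 1[x\in W]\,\mathbf 1[u_x\cdot g>z],\\
f'_y&=e^{-3n/2}\frac{d\gamma_y}{d\gamma}(g)\,\mathbf 1[g\in G_y]\,\mathbf 1[W\in\mathcal W_y(g,z)].
\end{aligned}
$$

If $u_x\cdot g>z$, then $x\in I_y\setminus X_y$ holds exactly when $(x,y)$ is large. Summing over $W$ and integrating therefore gives $L_{xy}$.

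Since $n^{-\kappa/2}\int_2^{2\sqrt n}\kappa z^{\kappa-1}dz\le4$, the row loads are at most $4e^{19n/2}$. The column loads are at most

$$
4+\frac m{n^{1+\kappa/2}}\int_2^\infty\kappa z^{\kappa-1}\Big(2^{1-z}+ze^{-(z-2)^2/2}\Big)dz=O\Big(\frac m{n^{1+\kappa/2}}\Big).
$$

Finally, cover $R-L$ by Lemma 2 and Eq. (6). This adds $O(m/n^{1+\kappa/2})$ to the column loads. The row loads become at most $4e^{19n/2}+9\cdot2^n\le e^{10n}\le\sqrt m$. ∎

We apply these lemmas to a quantum test. By convexity we may take a pure state $|\psi\rangle$. Fix detector labels $a,b$, drop them from the notation, and write

$$
M_{xy}=\langle\psi|E_x\otimes F_y|\psi\rangle,\quad
p_x=\langle\psi|E_x\otimes\mathbb 1|\psi\rangle,\quad
q_y=\langle\psi|\mathbb 1\otimes F_y|\psi\rangle .
$$

Rows with $p_x=0$ and columns with $q_y=0$ vanish and can be ignored. Order the remaining rows by increasing $p_x$. Set $\kappa=2$ for single-mode tests and $\kappa=1$ otherwise. We claim that the part of $M$ with $p_x\le q_y$ has a cover with

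$$
\text{row loads }O(n\sqrt m)\,p_x,\qquad\text{column loads }O(m/n^{1+\kappa/2})\,q_y.\tag{7}
$$

In the single-mode case, write $E_x=|e_x\rangle\langle e_x|$ and $F_y=|e'_y\rangle\langle e'_y|$. With the unit vector $|\phi_x\rangle=(\langle e_x|\otimes\mathbb 1)|\psi\rangle/\sqrt{p_x}$, we have

$$
M_{xy}=p_x|\langle e'_y|\phi_x\rangle|^2=p_x\sum_{l=0}^3\big(\operatorname{Re}\,\mathrm i^l\langle e'_y|\phi_x\rangle\big)_+^2 .
$$

Each real part is a real inner product of vectors of norm at most one. Apply Lemma 3 to the four terms with $I_y=\{x:p_x\le q_y\}$, and then (ii) with $h_x=p_x$ and $h'_y=q_y$. This gives Eq. (7).

For general effects, we first treat the pairs with $np_x<q_y$. As $M_{xy}\le p_x$, Lemma 2 with $\delta=1$ applies to $(M_{xy}/p_x)\mathbf 1[np_x<q_y]$. Operation (ii) with $h_x=p_x$ and $h'_y=q_y/n$ then gives loads at most $2^np_x$ and $2mq_y/n^2$.

For the pairs with $p_x\le q_y\le np_x$, we group the columns by the power of two $\sigma$ with $\sigma/2<q_y\le\sigma$. Within a group only rows with $\sigma/(2n)<p_x\le\sigma$ occur, and $M_{xy}=\sigma\,u_x\cdot v_y\ge0$ for

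$$
u_x=(E_x\otimes\mathbb 1)|\psi\rangle/\sqrt\sigma,\qquad v_y=(\mathbb 1\otimes F_y)|\psi\rangle/\sqrt\sigma,
$$

regarded as real vectors. Their norms are at most one, because $E_x^2\le E_x$ and $F_y^2\le F_y$. Apply Lemma 3 with $\kappa=1$ and $I_y=\{x:q_y/n\le p_x\le q_y\}$, and multiply the weights by $\sigma$. Each column lies in one group and has load $O(m/n^{3/2})q_y$. Row $x$ occurs only in groups with $\sigma<2np_x$, so its total load is at most $4n\sqrt m\,p_x$. This proves Eq. (7) in general.

The part of $M$ with $q_y<p_x$ is covered in the same way, with Alice and Bob exchanged. For each pair $a,b$ we thus obtain a cover $\mu_{ab}$ of the whole matrix. Its loads are at most $\Lambda p_{a|x}$ and $\Lambda q_{b|y}$, where

$$
\Lambda=C_0\,m/n^{1+\kappa/2}
$$

with an absolute constant $C_0$. Its total weight is $O(nm^{3/2})$, since each of the two parts has loads $O(n\sqrt m)$ on one side.

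Now let $\eta\le1/(r\Lambda)$. With probability $\eta^2\mu_{ab}(S,T)$, the source instructs Alice to output $a$ if $x\in S$ and Bob to output $b$ if $y\in T$, each giving $\varnothing$ otherwise. This reproduces every coincidence probability in Eq. (1).

These instructions contribute at most $\eta^2r\Lambda p_{a|x}\le\eta p_{a|x}$ to $P_A(a|x)$. They leave a deficit $\Delta_{a|x}\ge0$ with $\sum_a\Delta_{a|x}\le\eta$. With a further probability $\eta$, the source tells Bob to give $\varnothing$ and Alice to output $a$ with probability $\Delta_{a|x}/\eta$. Bob's singles are completed likewise. The total probability used is at most

$$
\eta^2r^2\,O(nm^{3/2})+2\eta=O(n^5/\sqrt m),
$$

which is below one for large $m$. In all remaining runs both stations give $\varnothing$. The model reproduces Eq. (1) exactly, which proves both lower bounds and completes the proof of the theorem.

In conclusion, a single detector per station can exclude every threshold model at efficiency $\eta$ with order $\ln^2(1/\eta)/\eta$ settings, and no single-mode test can do so with fewer in order of magnitude. For arbitrary effects, approaching the Massar–Pironio value $2/(m+1)$ within a constant factor requires at least order $(\ln m)^{3/2}$ detectors. These results are asymptotic, and our constants are far too large to guide a present-day experiment. We leave open whether effects of high rank can gain any of the factor $\sqrt{\ln m}$ that separates the bounds in Eq. (2).

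---

[1] M. Araújo, P. Grangier, and J.-Å. Larsson, "Comment on 'The photon identification loophole in EPRB experiments: computer models with single-wing selection'," arXiv preprint (2018).

[2] H. De Raedt, K. Michielsen, and K. Hess, "The photon identification loophole in EPRB experiments: computer models with single-wing selection," Open Physics **15** (2017), arXiv:1707.08307.

[3] P. H. Eberhard, Phys. Rev. A **47**, R747 (1993).

[4] M. Giustina et al., Phys. Rev. Lett. **115**, 250401 (2015).

[5] L. K. Shalm et al., Phys. Rev. Lett. **115**, 250402 (2015).

[6] S. Massar and S. Pironio, "Violation of local realism vs detection efficiency," Phys. Rev. A **68**, 062109 (2003), arXiv:quant-ph/0210103.

[7] T. Cope, "The binary-outcome detection loophole," arXiv:2005.03344.

[8] S. Massar, "Nonlocality, closing the detection loophole, and communication complexity," Phys. Rev. A **65**, 032121 (2002).

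[9] N. Miklin, A. Chaturvedi, M. Bourennane, M. Pawłowski, and A. Cabello, "Exponentially decreasing critical detection efficiency for any Bell inequality," arXiv:2204.11726.

[10] Z.-P. Xu, J. Steinberg, J. Singh, A. J. López-Tarrida, J. R. Portillo, and A. Cabello, "Graph-theoretic approach to Bell experiments with low detection efficiency," arXiv:2205.05098.

[11] V. Barizien, N. Brunner, E. Donnadieu, and P. Sekatski, "All distillable states are multi-copy Bell nonlocal," arXiv:2612.24527.

[12] A. Chakrabarti and O. Regev, "An optimal lower bound on the communication complexity of Gap-Hamming-Distance," SIAM J. Comput. **41**, 1299 (2012).

[13] S. Laplante, M. Laurière, A. Nolin, J. Roland, and G. Senno, "Robust Bell inequalities from communication complexity," Quantum **2**, 72 (2018).

[14] N. Alon and M. Szegedy, "Large sets of nearly orthogonal vectors," Graphs Combin. **15**, 1 (1999).

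[15] I. Balla, "Orthonormal representations, vector chromatic number, and extension complexity," arXiv:2310.17482.

[16] B. Laurent and P. Massart, Ann. Statist. **28**, 1302 (2000), Lemma 1.

[17] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. 1 (North-Holland, 2001), Theorem II.13.

[18] O. B. Lupanov, Dokl. Akad. Nauk SSSR **111**, 1171 (1956).

[19] I. Kremer, N. Nisan, and D. Ron, "On randomized one-round communication complexity," Comput. Complexity **8**, 21 (1999).

[20] N. Gisin and B. Gisin, Phys. Lett. A **260**, 323 (1999).
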